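\documentclass[11pt]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\gbar}{\overline g}
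\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\allowdisplaybreaks[2]
\title{\bfseries Exact Bayesian Adaptation for\\ Conditional Densities That May Vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider conditional densities written as normalized squares of orthogonal series. Norets and Stenborg Petterson (2026) obtain adaptive posterior contraction at rate $n^{-\alpha/(2\alpha+1)}$ when the true series is bounded away from zero and its smoothness $\alpha$ exceeds a threshold set by the basis. Without these conditions their bound has a logarithmic factor. We show that a hierarchical Gaussian prior attains the rate with no such factor for every $\alpha>0$ and every radius, including when the true density vanishes or is unbounded. For Legendre and Chebyshev covariate bases, the prior does not depend on sample size. For an arbitrary orthonormal system, the same result holds with hyperprior weights that depend on sample size. In the polynomial case, one fixed prior also adapts at the exact rate to an unknown vector of smoothness indices and to irrelevant covariates, and we give matching minimax lower bounds.
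\end{abstract}
\noindent\textit{Keywords:} conditional density; posterior contraction; exact adaptation; Gaussian series prior; anisotropic smoothness.\\
\textit{JEL classification:} C11, C14.

\section{Introduction}
Conditional densities often vanish on part of the outcome space, for example when the support of the outcome moves with the covariates. Zeros are awkward for Bayesian rate theory, because a density can be close to the truth in Hellinger distance and still have a very small likelihood. The usual remedies cost a power of $\log n$. This paper shows that the cost can be avoided for squared series, even when smoothness is unknown.

For an outcome $Y$, covariates $X$, and a reference probability measure $\mu_y$, the model is
\begin{equation}\label{eq:intro}
 p_h(y\mid x)=\frac{h(y,x)^2}{\int h(u,x)^2\,\mu_y(du)},
 \qquad h=1+\sum_{j\ge1}\theta_j\phi_j,
\end{equation}
where the $\phi_j$ are orthonormal and integrate to zero over $y$. This formulation is due to \citet{NSP2026}, hereafter NSP. Squared polynomials were used earlier in the conditional models of \citet{GT1989}.

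The main result of NSP, their Theorem~4.1, gives adaptive Hellinger contraction at rate $n^{-\alpha/(2\alpha+1)}$ over coefficient ellipsoids of smoothness $\alpha$. It requires that the true $h$ be bounded away from zero, that $\sum_{j\le J}\phi_j^2\le CJ^\rho$ for some $\rho$, and that $\alpha>\rho/2$. The prior depends on $n$, on a bound for the radius of the ellipsoid, and on an interval containing $\alpha$. Their Theorem~7.1 allows bounded $h$ with zeros and all $\alpha>0$, at a rate that is slower by the factor $(\log n)^{1/(2\alpha+1)}$. They leave open whether a posterior can adapt on that class without the factor.

We show that it can, and on a larger class. Theorem~\ref{thm:main} gives the rate $n^{-\alpha/(2\alpha+1)}$ for all $\alpha>0$, with no positivity, boundedness, or basis-growth condition. The prior uses neither the radius nor a range for $\alpha$. It takes independent Gaussian coefficients with a random scale and a random polynomial decay, restricted to a Euclidean ball whose radius is also random. If the basis does not concentrate on small sets of covariate values, the prior can be chosen independent of $n$. This covers Legendre and Chebyshev covariate bases combined with any outcome basis.

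For polynomials in $q$ variables with degree smoothness $s$, NSP reach the exact rate $n^{-s/(2s+q)}$ for positive densities when $s>q$ (Legendre) or $s>q/2$ (Chebyshev). We reach it for all $s>0$. More generally, one fixed prior attains $n^{-1/(2+\sum_r1/s_r)}$ for an unknown vector $(s_1,\ldots,s_q)$. NSP take the ratios of the $s_r$ as known.

The proof has two main steps. To bound the marginal likelihood from below, we do not truncate the true series. We multiply its high-order blocks by small independent Gaussian variables, which gives the approximation enough variance wherever truncation would create a spurious zero. To remove the dependence of the prior on $n$, we bound the Gaussian probability of a Hellinger ball from above. Squaring destroys the sign of $h$, so such a ball need not lie in a small coefficient ball. We estimate its volume by counting solutions of quadratic equations.

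Among earlier exact results, the closest is that of \citet{GaoZhou2016}, whose block prior is independent of $n$. Their density theorem concerns log densities with smoothness above $1/2$ and a known bound on the radius, and so excludes zeros. For conditional densities, \citet{NoretsPati2017}, \citet{ShenGhosal2016}, and \citet{Kim2026} obtain adaptation up to logarithmic factors. \citet{LuoLuo2026} allow univariate densities near zero, with a prior that uses the smoothness. Adaptive Hellinger bounds are available for estimators based on tests \citep{Sart2017}, and \citet{BaraudBirge2020} avoid likelihood-ratio conditions by modifying the likelihood. Our results concern the ordinary posterior.

Several tools are borrowed. The testing framework is that of \citet{GGV2000}, with a Gaussian sieve of the kind used by \citet{VZ2008}. The variational bound on the marginal likelihood is standard \citep[see][]{Zhang2006}, and summing square roots over components follows \citet{Walker2004}. \citet{WongShen1995} and \citet{Kaji2026} control log likelihood ratios through fractional moments; we bound such moments on average over coefficients. Adaptation by rescaling a Gaussian prior is studied by \citet{SVZ2013}. Excluding rough components because they put little mass near the truth follows \citet{GLV2008} and \citet{RS2017}. Degree bounds are a classical way to estimate volumes of semialgebraic sets \citep{YomdinComte2004}.

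Sections~\ref{sec:model} and~\ref{sec:smooth} set out the model and the truth classes. Section~\ref{sec:adaptive} states the contraction theorem and the lower bound, and Section~\ref{sec:poly} applies them to polynomials. Proofs are in the appendices.

\section{Model and notation}\label{sec:model}
\subsection{Data generating process}
Let $\mu_y$ and $\mu_x$ be probability measures on standard Borel spaces $\mathcal Y$ and $\mathcal X$. Put $\mu=\mu_y\otimes\mu_x$ and $z=(y,x)$. The sample $\cD_n=(Z_1,\ldots,Z_n)$ is iid from $P_0(dz)=p_0(y\mid x)\mu_y(dy)G_0(dx)$, and $\E_0$ is expectation under this law. Our only condition on the covariate distribution, maintained throughout, is
\[
 g_0=dG_0/d\mu_x\le\gbar<\infty .
\]
Necessarily $\gbar\ge1$. The loss is
\[
 d_{G_0}^2(p,p')=\int(\sqrt p-\sqrt{p'})^2\,d\mu_y\,dG_0\le2 .
\]
We write $P_p^n$ for the law of the sample when $p$ replaces $p_0$, $\KL$ for Kullback--Leibler divergence, and $\|\cdot\|_2$ for both the $\ell_2$ and the $L_2(\mu)$ norm. Finite vectors are padded with zeros. The values of $c,C>0$ may differ between occurrences.

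\subsection{Series model}
A \emph{system} is an orthonormal sequence $(\phi_j)_{j\ge1}$ in $L_2(\mu)$ with $\int\phi_j(y,x)\mu_y(dy)=0$. It need not be complete. After a change on a null set, this identity and $\int\phi_j^2\,d\mu_y<\infty$ hold at every $x$. For $\theta\in\ell_2$, let
\[
 h_\theta=1+\sum_j\theta_j\phi_j,\qquad
 Q_\theta(x)=\int h_\theta^2\,d\mu_y=1+\int(h_\theta-1)^2\,d\mu_y,\qquad
 p_\theta=h_\theta^2/Q_\theta .
\]
Proposition~2.1 of NSP shows that, for all $\theta,\theta'\in\ell_2$,
\begin{equation}\label{eq:lip}
 d_{G_0}(p_\theta,p_{\theta'})\le\sqrt{\gbar}\,\|\theta-\theta'\|_2 .
\end{equation}

We let the prior choose among a finite or countable family of systems, indexed by $o\in\cO$. A superscript, as in $\phi_j^o$ or $p_\theta^o$, identifies the system when needed. The setting of NSP is that of a single system.

\section{Smoothness and approximation}\label{sec:smooth}
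For $\alpha,R>0$, define
\begin{align*}
 \Theta_\alpha(R)&=\Bigl\{\theta:\sum_jj^{2\alpha}\theta_j^2\le R^2\Bigr\},\\
 \cT_\alpha(R)&=\Bigl\{\theta:\sum_{j\ge J}\theta_j^2\le R^2J^{-2\alpha}\text{ for all integers }J\ge1\Bigr\}.
\end{align*}
The truth classes of NSP are subsets of the ellipsoid $\Theta_\alpha(R)$. Our upper bounds hold on all of $\cT_\alpha(R)\supset\Theta_\alpha(R)$, so $h_\theta$ may vanish, change sign, or be unbounded. Every $\theta\in\cT_\alpha(R)$ satisfies
\begin{equation}\label{eq:tail}
 \|\theta\|_2\le R,\qquad \sum_{j>u}\theta_j^2\le R^2u^{-2\alpha}\quad\text{for all real }u>0 .
\end{equation}
Put $t_n(\alpha)=n^{1/(2\alpha+1)}$. The target for squared loss is $t_n(\alpha)/n=n^{-2\alpha/(2\alpha+1)}$.

The following condition is used only for the prior that does not depend on $n$ and for the lower bound.

\begin{assumption}[Spread over covariates]\label{ass:spread}
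For each $\eta\in(0,1]$ there is $a(\eta)\in(0,1]$ such that
\[
 \frac1J\sum_{j\le J}\int_{\mathcal Y\times E}(\phi_j^o)^2\,d\mu\ge a(\eta)
\]
for all $o\in\cO$, all $J\ge1$, and all measurable $E\subset\mathcal X$ with $\mu_x(E)\ge\eta$.
\end{assumption}

The assumption restricts neither the truth nor the behavior of the basis in $y$. Without covariates, it holds for every system. Proposition~\ref{prop:poly} verifies it for Legendre and Chebyshev covariate bases.

\section{Adaptive estimation}\label{sec:adaptive}
\subsection{Prior}
Fix probabilities $\omega(o)>0$ on $\cO$ with $\sum_o\omega(o)^{1/2}<\infty$. A component of the prior is indexed by $\lambda=(o,b,k,l)$, where $o\in\cO$ and $b\ge2$, $k\ge0$, $l\ge0$ are integers. The last three indices set the decay, the scale, and the number of terms:
\[
 \Gamma_\lambda=\bigotimes_{j=1}^N\mathrm N(0,\sigma_j^2),\qquad
 \sigma_j^2=2^kj^{-b},\qquad N=2^l .
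\]
Define
\begin{equation}\label{eq:H}
 K=(n2^k)^{1/b},\qquad K_*=\min(K,N),\qquad H_n(\lambda)=bK_*\log(eK/K_*).
\end{equation}
Then $n\sigma_j^2=(K/j)^b$, so the coefficients with prior variance at least $1/n$ are those with $j\le K_*$. The quantity $H_n(\lambda)$ measures the complexity of the component at sample size $n$.

For a fixed $A\ge0$, the joint prior on $(\lambda,\theta)$ is
\begin{equation}\label{eq:prior}
 \Pi(\lambda,d\theta)\propto w(\lambda)\,\ind\{\|\theta\|_2\le b\}\,\Gamma_\lambda(d\theta),
 \qquad w(\lambda)=\omega(o)\,2^{-b-k-l}e^{-AH_n(\lambda)} .
\end{equation}
There is one normalizing constant, common to all components. A draw determines the density $p_\theta=p_\theta^o$, which has a finite expansion. When $A=0$, the prior does not depend on $n$. When $A>0$, the weights penalize complexity in the manner of NSP.

The integer $b$ is deliberately both the decay exponent and the radius. A large radius weakens our bound on the probability of Hellinger balls by a power of $b$, and the faster decay makes up for this loss.

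\subsection{Posterior contraction and predictive risk}
\begin{theorem}[Exact adaptive contraction]\label{thm:main}
Suppose that either
\begin{itemize}
\item[(i)] $A=0$ and Assumption~\ref{ass:spread} holds, or
\item[(ii)] $A>0$ and the systems are arbitrary.
\end{itemize}
For any $0<\alpha_-\le\alpha_+<\infty$ and $R>0$, there are $M,c,C>0$ and $n_0$ with the following property. Let $n\ge n_0$, $\alpha\in[\alpha_-,\alpha_+]$, and $p_0=p_{\theta_0}^{o_0}$ with $o_0\in\cO$ and $\theta_0\in\cT_\alpha(R)$. Put $T_n=t_n(\alpha)+\log\{1/\omega(o_0)\}$. Then
\begin{equation}\label{eq:main}
 \E_0\Pi\Bigl\{d_{G_0}^2(p_\theta,p_0)>\frac{MT_n}n
 \ \text{ or }\sum_{j>MT_n}\theta_j^2>\frac{MT_n}n\Bigm|\cD_n\Bigr\}
 \le Ce^{-ct_n(\alpha)} .
\end{equation}
The constants depend only on $\alpha_-,\alpha_+,R,\gbar,A,\omega$ and, in case (i), on the function $a(\cdot)$.
\end{theorem}

For a single system, $T_n=t_n(\alpha)$ and the contraction rate is $n^{-\alpha/(2\alpha+1)}$. The numbers $\alpha_-,\alpha_+,R$ describe where the constants are uniform and do not enter the prior. Case (ii) therefore gives the rate and the exponential remainder of NSP's Theorem~4.1 under none of its positivity, basis-growth, or minimal-smoothness conditions. It also covers the class in their Theorem~7.1 without the logarithmic factor. Case (i) obtains the same conclusions from one prior for all sample sizes.

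The second event in \eqref{eq:main} concerns effective dimension. Coefficients beyond order $T_n$ are negligible in the loss, although they are not zero. NSP bound the number of terms itself by a multiple of $t_n(\alpha)$. We make no such claim, since our proof uses the small high-order coefficients to control the likelihood.

\begin{corollary}[Predictive risk]\label{cor:risk}
In the setting of Theorem~\ref{thm:main}, the posterior mean $\bar p_n$ of $p_\theta$ satisfies
\[
 \E_0d_{G_0}^2(\bar p_n,p_0)\le\E_0\int d_{G_0}^2(p_\theta,p_0)\,d\Pi(\cdot\mid\cD_n)\le CT_n/n .
\]
\end{corollary}
Jensen's inequality gives the first bound. The second follows from \eqref{eq:main}, because the loss is at most two and $e^{-ct_n(\alpha)}\le C/n$.

\subsection{Minimax optimality}
NSP prove lower bounds when $g_0$ is bounded away from zero, in their Theorems~4.3 and~7.2. On the full ellipsoid, Assumption~\ref{ass:spread} is enough.

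\begin{theorem}[Minimax lower bound]\label{thm:lower}
Fix a system satisfying Assumption~\ref{ass:spread}, $R>0$, and $0<\alpha_-\le\alpha_+<\infty$. There is $c>0$ such that, for all $n\ge1$, $\alpha\in[\alpha_-,\alpha_+]$, and $G_0$ with $g_0\le\gbar$,
\[
 \inf_{\widehat p_n}\ \sup_{\theta\in\Theta_\alpha(R)}
 \int d_{G_0}^2(\widehat p_n,p_\theta)\,dP_{p_\theta}^n\ge c\,n^{-2\alpha/(2\alpha+1)} .
\]
Here $\widehat p_n$ ranges over conditional-density estimators, which may use $\alpha$, $R$, and $G_0$.
\end{theorem}
For such a system, the predictive density from the fixed prior is thus rate minimax on every $\Theta_\alpha(R)$ and every $\cT_\alpha(R)$.

\section{Polynomial bases and smoothness}\label{sec:poly}
\subsection{Tensor bases}
Let $\mathcal X=[-1,1]^{d_x}$ and $q=d_x+1$. Let $\mu_x$ be the product of uniform or arcsine distributions, and let $\chi_0=1,\chi_1,\ldots$ be the corresponding orthonormal Legendre or Chebyshev polynomials. Let $\psi_0=1,\psi_1,\ldots$ be any orthonormal sequence in $L_2(\mu_y)$; Hermite polynomials on $\R$ are one choice. For $\nu\in\N_0^q$ with $\nu_1\ge1$, put
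\[
 \Phi_\nu(y,x)=\psi_{\nu_1}(y)\prod_{r=2}^q\chi_{\nu_r}(x_{r-1}).
\]

\begin{proposition}[Legendre and Chebyshev covariate bases]\label{prop:poly}
Assumption~\ref{ass:spread} holds for any family of systems each of which is a sequence of distinct terms $\Phi_\nu$.
\end{proposition}

\subsection{Unknown smoothness in each coordinate}
Let $\mathbf s=(s_1,\ldots,s_q)\in(0,\infty]^q$ with $s_1<\infty$, and put $\Lambda_\nu(\mathbf s)=\max_r(1+\nu_r)^{s_r}$, where $1^\infty=1$. Let $\cF_{\mathbf s}(R)$ consist of the densities \eqref{eq:intro} with $h=1+\sum_\nu\theta_\nu\Phi_\nu$ and
\begin{equation}\label{eq:aniso}
 \sum_{\nu:\,\Lambda_\nu(\mathbf s)\ge T}\theta_\nu^2\le R^2T^{-2}\qquad\text{for all }T\ge1 .
\end{equation}
The value $s_r=\infty$ means that the density does not depend on coordinate $r$.

For the prior, take $\cO=\{o\in\N_0^q:o_1\ge1\}$ and $\omega(o)\propto2^{-|o|}$, where $|o|=\sum_ro_r$. Put $\Lambda_\nu^o=\Lambda_\nu(1/o_1,\ldots,1/o_q)$. System $o$ lists the terms with $\Lambda_\nu^o<\infty$ in increasing order of $\Lambda_\nu^o$, with any rule for ties.

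\begin{corollary}[Adaptation to a smoothness vector]\label{cor:aniso}
Use this family in \eqref{eq:prior} with $A=0$. For every $\mathbf s$ and $R>0$, the posterior contracts uniformly over $\cF_{\mathbf s}(R)$ at rate
\[
 \eps_n=n^{-1/(2+\sum_r1/s_r)} .
\]
That is, for some $M,c,C>0$ and all large $n$,
\[
 \E_0\Pi\{d_{G_0}(p_\theta,p_0)>M\eps_n\mid\cD_n\}\le Ce^{-cn\eps_n^2},\qquad
 \E_0d_{G_0}^2(\bar p_n,p_0)\le C\eps_n^2 .
\]
The minimax squared Hellinger risk over $\cF_{\mathbf s}(R)$ is at least $c\eps_n^2$. All bounds are uniform over $g_0\le\gbar$.
\end{corollary}

When all $s_r$ equal $s$, the class contains the degree classes of NSP and the rate is $n^{-s/(2s+q)}$. This case has a sufficient condition in terms of the density. Suppose that the outcome basis is also Legendre or Chebyshev, and that $\sqrt{p_0}$ has H\"older norm of order $s$ at most $B$ on the cube. Then $\int\sqrt{p_0}\,d\mu_y\ge1/B$, so $h=\sqrt{p_0}/\int\sqrt{p_0}\,d\mu_y$ also lies in a H\"older ball of order $s$. By Jackson's theorem, polynomials of degree $D$ approximate $h$ uniformly with error $O(D^{-s})$, which gives \eqref{eq:aniso} for some $R$. The rate $n^{-s/(2s+q)}$ therefore holds for all such densities and all $s>0$, whatever their zero sets.

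\section{Conclusion}
In the normalized-square model, neither zeros nor low smoothness force a logarithmic loss on adaptive Bayesian estimation. For Legendre and Chebyshev covariate bases, one prior attains the minimax rate for all smoothness vectors and radii. We have not shown that a fixed prior suffices for systems that violate Assumption~\ref{ass:spread}. Nor have we determined whether the logarithmic factor is necessary for the particular priors of NSP.

\appendix
\section{Likelihood bounds and the posterior denominator}\label{app:den}
Write $R_n(p)=\prod_{i\le n}p(Z_i)/p_0(Z_i)$. For measurable $E\subset\R^N$, let
\[
 W_\lambda(E)=\int_ER_n(p_\theta)\ind\{\|\theta\|_2\le b\}\,\Gamma_\lambda(d\theta),
 \qquad D_n=\sum_\lambda w(\lambda)W_\lambda(\R^N).
\]
The posterior probability of $\{\lambda\}\times E$ is $w(\lambda)W_\lambda(E)/D_n$. For every nonnegative statistic $\varphi$,
\begin{equation}\label{eq:change}
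 \E_0\{\varphi R_n(p)\}\le P_p^n\varphi .
\end{equation}
Hence $D_n<\infty$ almost surely. Also $D_n>0$, since the likelihood of any sample is positive near $\theta=0$.

We use the following facts about \eqref{eq:H}, with $H=H_n(\lambda)$:
\begin{equation}\label{eq:facts}
 2\le2K_*\le H\le bK,\qquad
 \sum_{j\le K_*}\log(n\sigma_j^2)\le H,\qquad
 \sum_{K_*<j\le N}n\sigma_j^2\le2K_* .
\end{equation}
The bound $H\le bK$ holds because $u\log(eK/u)$ increases on $(0,K]$. The first sum is at most $b\int_0^{K_*}\log(K/u)\,du=H$. The second is empty unless $K_*=K$, and is then at most $\sum_{j>K}(K/j)^2\le1+K$.

\subsection{Fractional moments}
Fix $0<\gamma\le1/4$. For real $u,v$, define
\[
 F(u,v)=|u|^{2+2\gamma}|v|^{-2\gamma}-(1+\gamma)u^2+\gamma v^2 ,
\]
where the first term is zero if $u=0$. Convexity of $t\mapsto t^{-\gamma}$ gives $0\le F\le\infty$.

\begin{lemma}[Averaged likelihood ratios]\label{lem:average}
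Fix a system, $\theta_0\in\R^N$, and $p_0=p_{\theta_0}$, and write $h_0=h_{\theta_0}$. Let $\varrho$ be a probability measure on $\R^N$ with
\[
 \mathcal E=\E_\varrho\Bigl\{\int F(h_0,h_\theta)\,d\mu+\|\theta-\theta_0\|_2^2\Bigr\}<\infty .
\]
Then $U(z)=\E_\varrho\log\{p_0(z)/p_\theta(z)\}$ satisfies $\E_0e^{\gamma U(Z_1)/2}\le1+\gbar\,\mathcal E$.
\end{lemma}
\begin{proof}
Since $\mathcal E<\infty$, the variables $h_\theta(z)^2$, $|h_\theta(z)|^{-2\gamma}$, and $Q_\theta(x)$ are $\varrho$-integrable for $P_0$-almost every $z$. Thus $U$ is well defined. Fix $x$, write $Q_0=Q_{\theta_0}$, and put
\[
 \tau=\frac{\E_\varrho Q_\theta}{Q_0},\qquad
 \Delta_1=\E_\varrho\int F(h_0,h_\theta)\,d\mu_y,\qquad
 \Delta_2=\E_\varrho\int(h_\theta-h_0)^2\,d\mu_y .
\]
Apply Jensen's inequality separately to $\log(Q_\theta/Q_0)$ and to $\log(h_0^2/h_\theta^2)$. This gives $e^{\gamma U}\le\tau^\gamma\E_\varrho|h_0/h_\theta|^{2\gamma}$. By the definition of $F$,
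\[
 \int p_0e^{\gamma U}\,d\mu_y\le\tau^\gamma(1+\gamma-\gamma\tau+\Delta_1/Q_0)\le1+\tau^\gamma\Delta_1 .
\]
The last step uses $Q_0\ge1$ and the fact that $\tau^\gamma(1+\gamma-\gamma\tau)$ is largest at $\tau=1$. By Cauchy--Schwarz, $\int p_0e^{\gamma U/2}\,d\mu_y\le(1+\tau^\gamma\Delta_1)^{1/2}$.

If $\tau\le4$, this is at most $1+\Delta_1$. Suppose $\tau>4$. From $h_\theta^2\le2h_0^2+2(h_\theta-h_0)^2$ we get $\tau\le2+2\Delta_2$, so $\tau^\gamma\le\tau\le4\Delta_2$. Then
\[
 (1+\tau^\gamma\Delta_1)^{1/2}\le1+2\sqrt{\Delta_1\Delta_2}\le1+\Delta_1+\Delta_2 .
\]
Integrating over $G_0$ completes the proof.
\end{proof}

\begin{lemma}[Gaussian averages]\label{lem:scalar}
If $V\sim\mathrm N(u-r,\varsigma^2)$ with $\varsigma>0$, then, for a numerical constant $C$,
\[
 \E F(u,V)\le C\bigl\{r^2+\varsigma^2+|r|^{2+2\gamma}\varsigma^{-2\gamma}\bigr\}.
\]
\end{lemma}
\begin{proof}
The case $u=0$ is immediate, so let $u\ne0$. The function $t^{-2\gamma}-1-\gamma+\gamma t^2$ and its derivative vanish at $t=1$. Its second derivative is below $6$ on $[1/2,\infty)$. Taking $t=|v/u|$ gives
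\[
 F(u,v)\le3(u-v)^2+|u|^{2+2\gamma}|v|^{-2\gamma}\ind\{|v|<|u|/2\}.
\]
At $v=V$, the first term has mean $3(r^2+\varsigma^2)$. We bound the second in two cases.

If $|r|\le|u|/4$, the density of $V$ on $\{|v|<|u|/2\}$ is at most $\varsigma^{-1}e^{-u^2/(32\varsigma^2)}\le C\varsigma^2|u|^{-3}$. The second term has Lebesgue integral at most $4|u|^3$, so its mean is at most $C\varsigma^2$.

If $|r|>|u|/4$, use $|u|^{2+2\gamma}\le32|r|^{2+2\gamma}$ and
\[
 \E|V|^{-2\gamma}\le\varsigma^{-2\gamma}+\varsigma^{-1}\int_{|v|<\varsigma}|v|^{-2\gamma}\,dv\le5\varsigma^{-2\gamma}.\qedhere
\]
\end{proof}

\subsection{The posterior denominator}
\begin{proposition}[Denominator bound]\label{prop:den}
Let $\alpha\in[\alpha_-,\alpha_+]$, $t=t_n(\alpha)$, and $p_0=p_{\theta_0}^o$, where $\theta_0\in\cT_\alpha(R)$ vanishes beyond coordinate $N=2^l$. There are $C_D$ and $n_0$, depending only on $\alpha_-,\alpha_+,R,\gbar,A$, such that
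\[
 P_0^n\{D_n<\omega(o)2^{-l}e^{-C_Dt}\}\le e^{-t},\qquad n\ge n_0 .
\]
\end{proposition}
\begin{proof}
Take $b=\lceil\max(2\alpha_++1,R+1)\rceil$ and $\gamma=\alpha_-/(2b)\le1/4$. Since $t^b\ge n$, there is an integer $k\ge0$ with $t^b\le n2^k<2t^b$. For $\lambda=(o,b,k,l)$, we have $k\le Ct$ and
\begin{equation}\label{eq:choice}
 t\le K\le2t,\qquad nK^{-2\alpha}\le t,\qquad w(\lambda)\ge\omega(o)2^{-l}e^{-Ct}.
\end{equation}

\step{Step 1: A random approximation.}
For $i\ge1$, let $I_i=\{j\le N:2^{i-1}K<j\le2^iK\}$. With independent standard normal variables $\xi_i$ and $\zeta_j$, let $\varrho'$ be the law of
\begin{equation}\label{eq:random}
 \theta_j=\begin{cases}
 \theta_{0j}+n^{-1/2}\zeta_j,&j\le K_*,\\
 2^{-ib/2}\xi_i\theta_{0j}+\sigma_j\zeta_j,&j\in I_i.
 \end{cases}
\end{equation}
All coefficients in a block share the same multiplier $\xi_i$. By \eqref{eq:tail}, \eqref{eq:facts}, and \eqref{eq:choice},
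\begin{equation}\label{eq:mse}
 \E_{\varrho'}\|\theta-\theta_0\|_2^2\le3K/n+2R^2K^{-2\alpha}\le Ct/n .
\end{equation}
Condition on $(\xi_i)$, use the formula for the divergence between normal laws, and then use convexity of $\KL$. Since $n\sigma_j^2\ge1$ for $j\le K_*$ and $n\sigma_j^2\ge2^{-ib}$ on $I_i$,
\[
 2\KL(\varrho',\Gamma_\lambda)\le\sum_{j\le K_*}\log(n\sigma_j^2)
 +n\sum_{j\le K}(j/K)^b\theta_{0j}^2+n\sum_{j>K}\theta_{0j}^2 .
\]
Split the middle sum into the ranges $2^{-i-1}K<j\le2^{-i}K$, $i\ge0$. By \eqref{eq:tail} and $b\ge2\alpha+1$, that term is at most $n\sum_{i\ge0}2^{-ib}R^2(2^{-i-1}K)^{-2\alpha}\le Ct$. The other two terms are at most $bK$ and $R^2t$. Hence
\begin{equation}\label{eq:kl}
 \KL(\varrho',\Gamma_\lambda)\le Ct .
\end{equation}

\step{Step 2: The fractional moment.}
Let $r_i(z)=\sum_{j\in I_i}\theta_{0j}\phi_j(z)$ and $r=\sum_ir_i$, a finite sum. Under $\varrho'$, the variable $h_\theta(z)$ is normal with mean $h_0(z)-r(z)$ and variance
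\[
 \varsigma^2(z)\ge\sum_i2^{-ib}r_i(z)^2 .
\]
H\"older's inequality, with reciprocal exponents $\gamma/(2+2\gamma)$, $1/(2+2\gamma)$, and $1/2$, gives
\[
 \sum_i|r_i|\le\Bigl(\sum_i2^{-ib}r_i^2\Bigr)^{\frac{\gamma}{2+2\gamma}}
 \Bigl(\sum_i2^{i\alpha}r_i^2\Bigr)^{\frac1{2+2\gamma}}
 \Bigl(\sum_{i\ge1}2^{-i(\alpha-b\gamma)/(1+\gamma)}\Bigr)^{1/2}.
\]
The last factor is bounded because $\alpha-b\gamma\ge\alpha_-/2$. Where $\varsigma>0$, we obtain
\[
 |r|^{2+2\gamma}\varsigma^{-2\gamma}\le C\sum_i2^{i\alpha}r_i^2 .
\]
Where $\varsigma=0$, we have $r=0$ and $F(h_0,h_\theta)=0$ almost surely. By \eqref{eq:tail}, $\|r_i\|_2^2\le R^2(2^{i-1}K)^{-2\alpha}$, so $\sum_i2^{i\alpha}\|r_i\|_2^2\le Ct/n$. Moreover, $\int(r^2+\varsigma^2)\,d\mu$ equals the left side of \eqref{eq:mse}. Integrating Lemma~\ref{lem:scalar} over $z$ yields
\begin{equation}\label{eq:Fbound}
 \E_{\varrho'}\int F(h_0,h_\theta)\,d\mu\le Ct/n .
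\end{equation}

\step{Step 3: The norm restriction and the likelihood.}
Let $E=\{\|\theta\|_2\le b\}$ and $\varrho=\varrho'(\cdot\mid E)$. Since $b\ge R+1$, \eqref{eq:mse} gives $\varrho'(E)\ge1/2$ for $n\ge n_0$. Conditioning therefore at most doubles the means of the nonnegative quantities in \eqref{eq:mse} and \eqref{eq:Fbound}. Splitting the divergence over $E$ and its complement gives
\[
 \KL(\varrho',\Gamma_\lambda)\ge\varrho'(E)\KL(\varrho,\Gamma_\lambda)-\log2 ,
\]
so $\KL(\varrho,\Gamma_\lambda)\le Ct$ by \eqref{eq:kl}. With $U$ as in Lemma~\ref{lem:average}, Jensen's inequality gives
\[
 W_\lambda(\R^N)\ge\exp\Bigl\{-\KL(\varrho,\Gamma_\lambda)-\sum_{i\le n}U(Z_i)\Bigr\}.
\]
That lemma and independence give $\E_0\exp\{\frac\gamma2\sum_iU(Z_i)\}\le(1+Ct/n)^n\le e^{Ct}$. By Markov's inequality, $\sum_iU(Z_i)\le2(C+1)t/\gamma$ with probability at least $1-e^{-t}$. The claim follows from $D_n\ge w(\lambda)W_\lambda(\R^N)$ and \eqref{eq:choice}.
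\end{proof}

\section{Prior probability of Hellinger balls}\label{app:ball}
We use two classical results. By B\'ezout's theorem, $m$ real polynomial equations of degree at most two in $m$ unknowns have at most $2^m$ solutions with nonsingular Jacobian \citep[Section~11.5]{BCR1998}. By the area formula, a $C^1$ map $\Psi:\R^m\to\R^m$ and a Borel set $V$ satisfy
\[
 \int_{\Psi^{-1}(V)}|\det\Psi'(u)|\,du=\int_V\#\{u:\Psi(u)=v,\ \det\Psi'(u)\ne0\}\,dv
\]
\citep[Section~3.3]{EvansGariepy1992}.

\begin{lemma}[Gaussian probability of a Hellinger ball]\label{lem:ball}
Under Assumption~\ref{ass:spread}, there are $c_0\in(0,1]$ and $C_0\ge1$, depending only on $\gbar$ and $a(\cdot)$, with the following property. Let $\theta_1,\ldots,\theta_N$ be independent normal variables, the first $J\ge1$ of which have variance at least $\sigma^2>0$. For every $o\in\cO$, conditional density $p$, $B\ge1$, and $r>0$,
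\begin{equation}\label{eq:ball}
 \Prob\{\|\theta\|_2\le B,\ d_{G_0}(p_\theta^o,p)\le r\}\le\Bigl(\frac{C_0B^6r}{\sigma\sqrt J}\Bigr)^{c_0J}.
\end{equation}
\end{lemma}
\begin{proof}
Let $E\subset\R^N$ be the event in \eqref{eq:ball}. Constants in this proof depend only on $\gbar$ and $a_0=a(1/(4\gbar))$. Put
\[
 c_0=a_0/4,\qquad m=\lceil c_0J\rceil,\qquad
 \beta=(16\gbar B^2)^{-2},\qquad \eps^2=\frac{128\,\gbar\,r^2}{a_0\beta}.
\]
Thus $\eps$ is a constant multiple of $B^2r$. It suffices to prove \eqref{eq:ball} with any exponent that is at least $c_0J$, since the bound is trivial when its base exceeds one.

The unit ball in $\R^J$ has volume at most $(2\pi e/J)^{J/2}$, so $\Prob(E)\le\{\sqrt eB/(\sigma\sqrt J)\}^J$. If $\eps>1$, then $B\le B\eps\le CB^3r$, and we are done. From now on, $\eps\le1$.

\step{Step 1: Derivatives of the square-root density.}
Write $\phi=(\phi_1,\ldots,\phi_J)^\top$ and $\kappa(x)=J^{-1}\int|\phi|^2\,d\mu_y$, where $|\cdot|$ is the Euclidean norm. Let $X_0=\{g_0\ge1/2,\ \kappa\le8\gbar\}$, and let $\mu_0$ be the restriction of $\mu$ to $\mathcal Y\times X_0$. Fix $\theta\in E$ and put $X_\theta=X_0\cap\{Q_\theta\le16\gbar B^2\}$. We have $\mu_x(g_0\ge1/2)\ge1/(2\gbar)$, $\int\kappa\,d\mu_x=1$, and $\int Q_\theta\,d\mu_x\le2B^2$. By Markov's inequality, $\mu_x(X_\theta)\ge1/(4\gbar)$. Hence
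\[
 \Sigma=\int_{\mathcal Y\times X_\theta}\phi\phi^\top d\mu
 \quad\text{satisfies}\quad 0\preceq\Sigma\preceq I,\qquad\operatorname{tr}\Sigma\ge a_0J .
\]

Let $f_\theta=h_\theta/\sqrt{Q_\theta}$, so that $|f_\theta|=\sqrt{p_\theta}$. Its gradient in the first $J$ coefficients is
\begin{equation}\label{eq:grad}
 \nabla f_\theta=Q_\theta^{-1/2}\Bigl\{\phi-f_\theta\int\phi f_\theta\,d\mu_y\Bigr\}.
\end{equation}
Fix $x$ and $v\in\R^J$, and put $u=v^\top\phi$. Because $\int u\,d\mu_y=0$,
\[
 \Bigl(\int uf_\theta\,d\mu_y\Bigr)^2=\frac1{Q_\theta}\Bigl(\int u(h_\theta-1)\,d\mu_y\Bigr)^2
 \le\frac{Q_\theta-1}{Q_\theta}\int u^2\,d\mu_y .
\]
Therefore
\[
 \int(v^\top\nabla f_\theta)^2\,d\mu_y
 =\frac1{Q_\theta}\Bigl\{\int u^2\,d\mu_y-\Bigl(\int uf_\theta\,d\mu_y\Bigr)^2\Bigr\}
 \ge\frac1{Q_\theta^2}\int u^2\,d\mu_y .
\]
Integration over $X_\theta$ gives
\begin{equation}\label{eq:info}
 \int\nabla f_\theta\nabla f_\theta^\top\,d\mu_0\succeq\beta\Sigma .
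\end{equation}

\step{Step 2: Restriction to points where the fit is good.}
Let $\Delta=\bigl||f_\theta|-\sqrt p\,\bigr|$ and $\Omega=\sqrt p+|\phi|/\sqrt J$. The function $\Omega$ does not depend on $\theta$. From the definitions and \eqref{eq:grad},
\[
 \int\Delta^2d\mu_0\le2r^2,\qquad\int\Omega^2d\mu_0\le4,\qquad
 |\nabla f_\theta|\le\sqrt{8\gbar J}\,(\Omega+\Delta)\ \text{ on }\mathcal Y\times X_0 .
\]
Define
\[
 \mathcal Z_\theta=\{z\in\mathcal Y\times X_0:\Delta(z)\le\eps\Omega(z)\},\qquad
 \mathcal I_\theta=\int_{\mathcal Z_\theta}\nabla f_\theta\nabla f_\theta^\top\,d\mu_0 .
\]
Outside $\mathcal Z_\theta$ we have $\Omega+\Delta\le2\Delta/\eps$. The part of the matrix in \eqref{eq:info} that is omitted from $\mathcal I_\theta$ is thus positive semidefinite, with trace at most $64\gbar Jr^2/\eps^2=a_0\beta J/2$. Subtract it from $\beta\Sigma$. The result is a symmetric matrix that is dominated by $\mathcal I_\theta$, has eigenvalues at most $\beta$, and has trace at least $2c_0\beta J$. At least $c_0J$ of its eigenvalues must then be $c_0\beta$ or larger. So $\mathcal I_\theta\succeq0$ has at least $m$ such eigenvalues.

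The sum of the principal $m\times m$ minors of $\mathcal I_\theta$ is the $m$th elementary symmetric function of its eigenvalues, and hence is at least $(c_0\beta)^m$. For $S\subset\{1,\ldots,J\}$ with $|S|=m$ and $\mathbf z=(z_1,\ldots,z_m)$, let
\[
 \mathcal J_S(\theta,\mathbf z)=\det[\partial f_\theta(z_i)/\partial\theta_j]_{i\le m,\,j\in S}.
\]
The minor indexed by $S$ equals $(m!)^{-1}\int_{\mathcal Z_\theta^m}\mathcal J_S^2\,d\mu_0^m$, by the integral form of the Cauchy--Binet identity. On $\mathcal Z_\theta^m$, Hadamard's inequality gives $|\mathcal J_S|\le(32\gbar J)^{m/2}\prod_i\Omega(z_i)$. Consequently, for every $\theta\in E$,
\begin{equation}\label{eq:minor}
 (c_0\beta)^m\le\frac{(32\gbar J)^{m/2}}{m!}\sum_S\int
 \ind\{\mathbf z\in\mathcal Z_\theta^m\}\,|\mathcal J_S(\theta,\mathbf z)|\prod_i\Omega(z_i)\,\mu_0^m(d\mathbf z).
\end{equation}
The right side is defined and nonnegative for all $\theta\in\R^N$.

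\step{Step 3: Counting solutions.}
Fix $S$, $\mathbf z$, and the coefficients outside $S$. The map $\Psi:\theta_S\mapsto(f_\theta(z_i))_{i\le m}$ is smooth because $Q_\theta\ge1$, and its Jacobian determinant is $\mathcal J_S$. Let $v\in\R^m$ have no zero coordinate. Any solution of $\Psi(\theta_S)=v$ solves
\[
 h_\theta(z_i)^2-v_i^2Q_\theta(x_i)=0,\qquad i=1,\ldots,m .
\]
These equations have degree at most two in $\theta_S$. The $i$th left side equals $Q_\theta(x_i)\{f_\theta(z_i)^2-v_i^2\}$. At such a solution, its gradient is that of $f_\theta(z_i)$ times the nonzero number $2v_iQ_\theta(x_i)$. By B\'ezout's theorem, $v$ has at most $2^m$ preimages with $\mathcal J_S\ne0$.

The condition $z_i\in\mathcal Z_\theta$ confines $f_\theta(z_i)$ to a set of length at most $4\eps\Omega(z_i)$ that does not depend on $\theta$. The conditional density of $\theta_S$ is at most $\sigma^{-m}$. The area formula therefore gives
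\[
 \E\bigl[\ind\{\mathbf z\in\mathcal Z_\theta^m\}\,|\mathcal J_S(\theta,\mathbf z)|\bigr]\le(8\eps/\sigma)^m\prod_i\Omega(z_i).
\]
Take expectations in \eqref{eq:minor}. There are at most $2^J\le2^{m/c_0}$ sets $S$, and $m!\ge(c_0J/e)^m$. Thus
\[
 \Prob(E)\le\frac{2^J(32\gbar J)^{m/2}}{(c_0\beta)^m\,m!}\Bigl(\frac{32\eps}\sigma\Bigr)^m
 \le\Bigl(\frac{C\eps}{\beta\sigma\sqrt J}\Bigr)^m .
\]
Since $\eps/\beta\le CB^6r$, this proves \eqref{eq:ball}.
\end{proof}

\section{Proof of adaptive estimation}\label{app:main}
We use the Le Cam--Birg\'e tests in the form given in Lemma~B.2 of NSP. There is a numerical $c_T>0$ such that, if a class of conditional densities is covered by $\mathcal N$ balls of $d_{G_0}$-radius $r/64$, some test $\varphi$ satisfies
\begin{equation}\label{eq:test}
 P_0^n\varphi\le\mathcal Ne^{-c_Tnr^2},\qquad P_p^n(1-\varphi)\le e^{-c_Tnr^2}
\end{equation}
for every $p$ in the class with $d_{G_0}(p,p_0)>r$. For $u>0$, define in each component
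\[
 \cB_u=\Bigl\{\theta:nd_{G_0}^2(p_\theta,p_0)>u\ \text{ or }\ n\sum_{j>u}\theta_j^2>u\Bigr\}.
\]

\begin{proposition}[Numerator bound]\label{prop:num}
In either case of Theorem~\ref{thm:main}, there are $c,C>0$ such that, for every conditional density $p_0$, $n\ge1$, and $u>0$,
\[
 \E_0\Bigl\{\sum_\lambda w(\lambda)W_\lambda(\cB_u)\Bigr\}^{1/2}\le Cn^{1/8}e^{-cu}.
\]
\end{proposition}
\begin{proof}
Put $c_1=\min\{c_T/3,\,1/(2\cdot64^2\gbar)\}$ and $L=6/c_1$. Fix $\lambda$ and write $H=H_n(\lambda)$.

\step{Step 1: Tests within a component.}
We first show that
\begin{equation}\label{eq:single}
 \E_0W_\lambda(\cB_u)^{1/2}\le3e^{-c_1u/16}\qquad\text{whenever }u\ge LH .
\end{equation}
Let $v=c_1u$, so that $u\ge v\ge6H\ge12K_*$. Define
\[
 \mathcal S=\Bigl\{\theta\in\R^N:\sum_{j\le K_*}\theta_j^2/\sigma_j^2+n\sum_{j>K_*}\theta_j^2\le v\Bigr\}.
\]
Under $\Gamma_\lambda$, this quadratic form is $\sum_j\pi_j\zeta_j^2$, with independent standard normal $\zeta_j$ and $\pi_j=\min(1,n\sigma_j^2)$. By \eqref{eq:facts}, $\sum_j\pi_j\le3K_*$. Since $\E e^{\pi_j\zeta_j^2/4}\le e^{\pi_j/2}$,
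\[
 \Gamma_\lambda(\mathcal S^c)\le e^{3K_*/2-v/4}\le e^{-v/8}.
\]
For $\theta\in\mathcal S$, round the coordinates $j\le K_*$ toward zero on the grid $n^{-1/2}\mathbb Z$, and set the others to zero. The squared error is at most $(K_*+v)/n\le2v/n$. The rounded vector stays in $\mathcal S$. By \eqref{eq:facts}, the number of possible rounded vectors is therefore at most
\[
 e^v\prod_{j\le K_*}\sum_{i\in\mathbb Z}e^{-i^2/(n\sigma_j^2)}
 \le e^v\prod_{j\le K_*}3(n\sigma_j^2)^{1/2}\le e^{v+K_*\log3+H/2}\le e^{2v}.
\]
By \eqref{eq:lip}, these vectors give a covering of radius $r/64$ with $r^2=u/n$. Both errors in \eqref{eq:test} are then at most $e^{-v}$. On $\mathcal S$, the second condition defining $\cB_u$ fails, so the test applies to all of $\cB_u\cap\mathcal S$. With $W=W_\lambda(\cB_u)$, Cauchy--Schwarz and \eqref{eq:change} give
\[
 \E_0W^{1/2}\le(P_0^n\varphi)^{1/2}(\E_0W)^{1/2}+\{\E_0(1-\varphi)W\}^{1/2}
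 \le e^{-v/2}+(e^{-v}+e^{-v/8})^{1/2}.
\]
This proves \eqref{eq:single}.

\step{Step 2: Prior mass inside the testing radius.}
Under Assumption~\ref{ass:spread}, we claim that there is $\delta>0$, independent of $\lambda$, $n$, and $p_0$, such that
\begin{equation}\label{eq:occam}
 \Gamma_\lambda\{\|\theta\|_2\le b,\ nd_{G_0}^2(p_\theta,p_0)\le LH\}\le(n2^ke^b)^{1/4}e^{-c_0\delta H/4}.
\end{equation}
Choose $\delta\in(0,1/2]$ so that $\delta(2e\delta)^{-b}\ge C_0^2Lb^{13}$ for all $b\ge2$. This is possible because $\delta^{1-b}\ge\delta^{-b/2}$.

If $\delta K_*<1$, then $\delta H\le b\log(eK)=\log(n2^ke^b)$, and the right side of \eqref{eq:occam} is at least one. Otherwise, let $J=\lceil\delta K_*\rceil$, so that $J\le2\delta K_*\le N$. Put $\vartheta=\log(eK/K_*)\ge1$, so that $H=bK_*\vartheta$. Apply Lemma~\ref{lem:ball} with $B=b$, $\sigma=\sigma_J$, and $r^2=LH/n$. Since $K/J\ge e^\vartheta/(2e\delta)$,
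\[
 \frac{\sigma_J^2J}{C_0^2b^{12}r^2}=\frac{(K/J)^bJ}{C_0^2Lb^{13}K_*\vartheta}
 \ge\frac{e^{b\vartheta}}{\vartheta}\cdot\frac{\delta(2e\delta)^{-b}}{C_0^2Lb^{13}}\ge e^{b\vartheta/2}.
\]
The probability in \eqref{eq:occam} is thus at most $e^{-c_0Jb\vartheta/4}\le e^{-c_0\delta H/4}$.

\step{Step 3: Summing over components.}
We now verify that, for some $c>0$ and all $\lambda$ and $u$,
\begin{equation}\label{eq:each}
 e^{-AH/2}\,\E_0W_\lambda(\cB_u)^{1/2}\le4(n2^ke^b)^{1/8}e^{-cu}.
\end{equation}
If $u\ge LH$, this follows from \eqref{eq:single}. Suppose $u<LH$. When $A>0$, use $\E_0W_\lambda(\R^N)\le1$ and $H>u/L$. When $A=0$, use
\[
 W_\lambda(\cB_u)^{1/2}\le W_\lambda(\cB_{LH})^{1/2}+W_\lambda\{nd_{G_0}^2(p_\theta,p_0)\le LH\}^{1/2}.
\]
The first term has mean at most $3e^{-c_1LH/16}$, by \eqref{eq:single}. By Jensen's inequality and \eqref{eq:change}, the second has mean at most the square root of \eqref{eq:occam}. Since $H>u/L$, \eqref{eq:each} follows.

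Finally, the square root of a sum is at most the sum of the square roots. The expectation in the proposition is therefore at most
\[
 4n^{1/8}e^{-cu}\sum_{o,b,k,l}\omega(o)^{1/2}2^{-(b+k+l)/2}2^{k/8}e^{b/8}.
\]
The series converges because $e^{1/8}<\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_n(\alpha)$ and $l=\lceil t\rceil$. Let $p_0'$ be the density obtained by keeping the first $2^l$ coefficients of $\theta_0$. The truncated vector remains in $\cT_\alpha(R)$. Write $\E_0'$ and $\cB_u'$ for the objects defined with $p_0'$ as the truth. A probability is at most its square root, so Propositions~\ref{prop:den} and~\ref{prop:num} give
\[
 \E_0'\Pi(\cB_u'\mid\cD_n)\le e^{-t}+C\bigl\{\omega(o_0)^{-1}2^le^{C_Dt}\bigr\}^{1/2}n^{1/8}e^{-cu}.
\]
We have $l\le2t$ and $\log n\le(2\alpha_++1)t$. For $u=M'T_n$ with a large constant $M'\ge1$, the right side is at most $2e^{-t}$.

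By \eqref{eq:lip}, \eqref{eq:tail}, and $n=t^{2\alpha+1}$,
\begin{equation}\label{eq:transfer}
 \sqrt n\,d_{G_0}(p_0,p_0')\le\sqrt{n\gbar}\,R\,2^{-\alpha l}\le Ce^{-ct}.
\end{equation}
The left side bounds the total variation distance between the two laws of the sample. The posterior probability of $\cB_u'$ is the same $[0,1]$-valued statistic under both laws. Hence $\E_0\Pi(\cB_u'\mid\cD_n)\le Ce^{-ct}$. For large $n$, \eqref{eq:transfer} is at most $1\le\sqrt u$. By the triangle inequality, the event in \eqref{eq:main} with $M=4M'$ is then contained in $\cB_u'$.
\end{proof}

\begin{remark}[Polynomially many terms]
The large truncation level in this proof is needed only for the exponential remainder. Suppose the prior is conditioned on $l=\lceil\frac{3}{2\alpha_-}\log_2n\rceil$. The numerator bound still holds, $l\le Ct$, and the left side of \eqref{eq:transfer} is at most $C/n$. Thus \eqref{eq:main} holds with $C/n$ on the right, and Corollary~\ref{cor:risk} is unchanged.
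\end{remark}

\section{Proof of the minimax lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We apply Fano's method with a Gaussian prior. Let $J=\lceil t_n(\alpha)\rceil$, and let $\theta_1,\ldots,\theta_J$ be independent $\mathrm N(0,\sigma^2)$ with $\sigma^2=\delta/n$. Then
\[
 \E\sum_jj^{2\alpha}\theta_j^2\le\sigma^2J^{2\alpha+1}\le2^{2\alpha_++1}\delta .
\]
Fix $\delta\in(0,1]$ so small that $\theta\in\Theta_\alpha(\min(R,1))$ with probability at least $3/4$.

\step{Step 1: Divergence from a fixed density.}
Put $v=\sigma^2\sum_{j\le J}\phi_j^2$, $\overline Q=\int(1+v)\,d\mu_y=\E Q_\theta$, and $p_*=(1+v)/\overline Q$. At a given $x$, let $\KL_x\ge0$ be the divergence of $p_\theta(\cdot\mid x)$ from $p_*(\cdot\mid x)$. Then
\[
 \int h_\theta^2\log\frac{h_\theta^2}{1+v}\,d\mu_y=Q_\theta\KL_x+Q_\theta\log(Q_\theta/\overline Q)
 \ge\KL_x+Q_\theta-\overline Q .
\]
Since $h_\theta(z)\sim\mathrm N(1,v(z))$ and $\log u\le u-1$, the integrand has mean at most
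\[
 \frac{\E h_\theta^4}{1+v}-(1+v)=\frac{4v+2v^2}{1+v}\le4v .
\]
Let $\Prob$ be the joint law of $(\theta,\cD_n)$. Let $\Prob_*$ be the law under which $\theta$ has the same distribution and $\cD_n\sim P_{p_*}^n$ independently. Integration over $G_0$ gives $\KL(\Prob,\Prob_*)\le4n\gbar\sigma^2J\le4\gbar J$.

\step{Step 2: Probability of accurate estimation.}
Take $L=4(4\gbar+1)/c_0$ and $r=e^{-L}\sigma\sqrt J/C_0$. For any estimator, let
\[
 E=\{\|\theta\|_2\le1,\ d_{G_0}(\widehat p_n,p_\theta)\le r\}.
\]
Lemma~\ref{lem:ball}, applied conditionally on the data, gives $\Prob_*(E)\le e^{-c_0LJ}$. The data-processing inequality for the indicator of $E$ yields
\[
 \Prob(E)\le\frac{\KL(\Prob,\Prob_*)+\log2}{c_0LJ}\le\frac14 .
\]
With probability at least $1/2$, therefore, $\theta\in\Theta_\alpha(R)$ and the error exceeds $r$. The worst-case risk is at least $r^2/2\ge ct_n(\alpha)/n$.
\end{proof}

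\section{Proofs for polynomial bases}
\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $\mu_1$ be the univariate reference measure. We first show that
\begin{equation}\label{eq:anti}
 \sup_{k\ge0}\mu_1\{|\chi_k|\le\delta\}\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
For Chebyshev polynomials, $\chi_k(\cos u)=\sqrt2\cos(ku)$ with $u$ uniform on $[0,\pi]$. This has the same continuous distribution for all $k\ge1$, which gives \eqref{eq:anti}.

For Legendre polynomials, $\chi_k=\sqrt{2k+1}P_k$. Laplace's formula states that
\[
 P_k(\cos u)=\Bigl(\frac2{\pi k\sin u}\Bigr)^{1/2}\cos\{(k+\tfrac12)u-\tfrac\pi4\}+O(k^{-3/2}),
\]
uniformly on compact subsets of $(0,\pi)$ \citep[Theorem~8.21.2]{Szego1975}. On such a subset, $|\chi_k(\cos u)|\ge|\cos\{(k+\frac12)u-\frac\pi4\}|-O(1/k)$. Letting the subset increase to $(0,\pi)$ gives $\limsup_k\mu_1\{|\chi_k|\le\delta\}\le C\delta$. Each fixed $\chi_k$ has finitely many zeros, so \eqref{eq:anti} follows.

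Given $\eta$, choose $\delta$ so that the supremum in \eqref{eq:anti} is at most $\eta/(2q)$. If $\mu_x(E)\ge\eta$, all covariate factors of $\Phi_\nu$ exceed $\delta$ in absolute value on a subset of $E$ of measure at least $\eta/2$. Thus $\int_{\mathcal Y\times E}\Phi_\nu^2\,d\mu\ge\delta^{2d_x}\eta/2$ for every $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aniso}]
Put $\alpha=(\sum_r1/s_r)^{-1}$, so that $n\eps_n^2=t_n(\alpha)$. For the upper bounds, take $o_r=\lceil(\log n)/s_r\rceil$ and $\alpha'=(\log n)/|o|$. System $o$ contains exactly the terms with $\Lambda_\nu(\mathbf s)<\infty$. At most $T^{|o|}$ terms have $\Lambda_\nu^o\le T$. The position $j$ of term $\nu$ therefore satisfies
\[
 j^{\alpha'}\le(\Lambda_\nu^o)^{\log n}\le\Lambda_\nu(\mathbf s).
\]
By \eqref{eq:aniso}, the true coefficients in system $o$ belong to $\cT_{\alpha'}(R)$. Also, $1/\alpha\le1/\alpha'\le1/\alpha+q/\log n$. For large $n$, it follows that
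\[
 \alpha'\in[\alpha/2,\alpha],\qquad t_n(\alpha)\le t_n(\alpha')\le e^{q/2}t_n(\alpha),\qquad
 \log\{1/\omega(o)\}\le C\log n\le Ct_n(\alpha).
\]
The constants in Theorem~\ref{thm:main} do not depend on the true system. Case (i) of that theorem, Proposition~\ref{prop:poly}, and Corollary~\ref{cor:risk} give both upper bounds.

For the lower bound, order the terms with $\Lambda_\nu(\mathbf s)<\infty$ by $\Lambda_\nu(\mathbf s)$. For $T\ge2^{s_1}$, the number with $\Lambda_\nu(\mathbf s)\le T$ is
\[
 (\lfloor T^{1/s_1}\rfloor-1)\prod_{r\ge2}\lfloor T^{1/s_r}\rfloor\ge3^{-q}T^{1/\alpha}.
\]
The $j$th term thus has $\Lambda_\nu(\mathbf s)\le Cj^\alpha$. Hence $\cF_{\mathbf s}(R)$ contains the densities generated by $\Theta_\alpha(R/C)$ in this system. Proposition~\ref{prop:poly} and Theorem~\ref{thm:lower} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Baraud and Birg\'e(2020)]{BaraudBirge2020}
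Baraud, Y., and L. Birg\'e (2020): ``Robust Bayes-Like Estimation: Rho-Bayes Estimation,'' \emph{Annals of Statistics}, 48, 3699--3720.

\bibitem[Bochnak, Coste, and Roy(1998)]{BCR1998}
Bochnak, J., M. Coste, and M.-F. Roy (1998): \emph{Real Algebraic Geometry}. Springer.

\bibitem[Evans and Gariepy(1992)]{EvansGariepy1992}
Evans, L. C., and R. F. Gariepy (1992): \emph{Measure Theory and Fine Properties of Functions}. CRC Press.

\bibitem[Gallant and Tauchen(1989)]{GT1989}
Gallant, A. R., and G. Tauchen (1989): ``Seminonparametric Estimation of Conditionally Constrained Heterogeneous Processes: Asset Pricing Applications,'' \emph{Econometrica}, 57, 1091--1120.

\bibitem[Gao and Zhou(2016)]{GaoZhou2016}
Gao, C., and H. H. Zhou (2016): ``Rate Exact Bayesian Adaptation with Modified Block Priors,'' \emph{Annals of Statistics}, 44, 318--345.

\bibitem[Ghosal, Ghosh, and van der Vaart(2000)]{GGV2000}
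Ghosal, S., J. K. Ghosh, and A. W. van der Vaart (2000): ``Convergence Rates of Posterior Distributions,'' \emph{Annals of Statistics}, 28, 500--531.

\bibitem[Ghosal, Lember, and van der Vaart(2008)]{GLV2008}
Ghosal, S., J. Lember, and A. W. van der Vaart (2008): ``Nonparametric Bayesian Model Selection and Averaging,'' \emph{Electronic Journal of Statistics}, 2, 63--89.

\bibitem[Kaji(2026)]{Kaji2026}
Kaji, T. (2026): ``The Hellinger Bounds on the Kullback--Leibler Divergence and the Bernstein Norm,'' arXiv:2601.17860.

\bibitem[Kim et~al.(2026)]{Kim2026}
Kim, J., I. Ghosh, D. Pati, and D. Bandyopadhyay (2026): ``Finite-Rank Logistic Gaussian Processes with Exact Likelihood for Conditional Density Estimation,'' arXiv:2610.09452.

\bibitem[Luo and Luo(2026)]{LuoLuo2026}
Luo, Y., and X. Luo (2026): ``The Minimax Optimal Convergence Rate of Posterior Density in the Weighted Orthogonal Polynomials,'' arXiv:2603.18490.

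\bibitem[Norets and Pati(2017)]{NoretsPati2017}
Norets, A., and D. Pati (2017): ``Adaptive Bayesian Estimation of Conditional Densities,'' \emph{Econometric Theory}, 33, 980--1012.

\bibitem[Norets and Stenborg Petterson(2026)]{NSP2026}
Norets, A., and M. Stenborg Petterson (2026): ``Adaptive Bayesian Estimation of Conditional Densities Based on Orthogonal Polynomials,'' arXiv:2610.39177.

\bibitem[Rousseau and Szab\'o(2017)]{RS2017}
Rousseau, J., and B. Szab\'o (2017): ``Asymptotic Behaviour of the Empirical Bayes Posteriors Associated to Maximum Marginal Likelihood Estimator,'' \emph{Annals of Statistics}, 45, 833--865.

\bibitem[Sart(2017)]{Sart2017}
Sart, M. (2017): ``Estimating the Conditional Density by Histogram Type Estimators and Model Selection,'' \emph{ESAIM: Probability and Statistics}, 21, 34--55.

\bibitem[Shen and Ghosal(2016)]{ShenGhosal2016}
Shen, W., and S. Ghosal (2016): ``Adaptive Bayesian Density Regression for High-Dimensional Data,'' \emph{Bernoulli}, 22, 396--420.

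\bibitem[Szab\'o, van der Vaart, and van Zanten(2013)]{SVZ2013}
Szab\'o, B., A. W. van der Vaart, and J. H. van Zanten (2013): ``Empirical Bayes Scaling of Gaussian Priors in the White Noise Model,'' \emph{Electronic Journal of Statistics}, 7, 991--1018.

\bibitem[Szeg\H{o}(1975)]{Szego1975}
Szeg\H{o}, G. (1975): \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society.

\bibitem[van der Vaart and van Zanten(2008)]{VZ2008}
van der Vaart, A. W., and J. H. van Zanten (2008): ``Rates of Contraction of Posterior Distributions Based on Gaussian Process Priors,'' \emph{Annals of Statistics}, 36, 1435--1463.

\bibitem[Walker(2004)]{Walker2004}
Walker, S. (2004): ``New Approaches to Bayesian Consistency,'' \emph{Annals of Statistics}, 32, 2028--2043.

\bibitem[Wong and Shen(1995)]{WongShen1995}
Wong, W. H., and X. Shen (1995): ``Probability Inequalities for Likelihood Ratios and Convergence Rates of Sieve MLEs,'' \emph{Annals of Statistics}, 23, 339--362.

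\bibitem[Yomdin and Comte(2004)]{YomdinComte2004}
Yomdin, Y., and G. Comte (2004): \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer.

\bibitem[Zhang(2006)]{Zhang2006}
Zhang, T. (2006): ``From $\eps$-Entropy to KL-Entropy: Analysis of Minimum Information Complexity Density Estimation,'' \emph{Annals of Statistics}, 34, 2180--2210.
\end{thebibliography}
\end{document}
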